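\documentclass[leqno, a4paper, 12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Which $p$-hacking is detectable when studies are dependent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests for $p$-hacking examine the histogram of published $t$-statistics and treat different articles as independent. But articles share data, and correlated honest statistics can produce a histogram of any shape. We determine what remains detectable when honest statistics are jointly normal with unknown means, a completely unknown correlation matrix, and standard deviations within $\eps$ of one. Let $\widehat q$ be the characteristic function of the selectively reported statistics. For every $\eps\in(0,1)$ the exact boundary is $\limsup_{\zeta\to\infty}|\widehat q(\zeta)|^{4\log\zeta/\zeta^2}=\eps$. Above it a consistent test exists. Below it an honest one-factor model reproduces a fixed positive share of $p$-hackers exactly, at every sample size. Thus threshold $p$-hacking is always detectable, while maximization $p$-hacking is undetectable even when $\eps=0$. For $\eps=0$ we also construct a test that has finite-sample level under every correlation matrix, needs to know only the significance threshold, and detects a share $n^{-1/2+o(1)}$ of threshold $p$-hackers. No test has a better exponent even when the studies are known to be independent.
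\end{abstract}

\section{Introduction}

A meta-analyst who finds a bump in the histogram of published $t$-statistics (the $t$-curve) would like to conclude that results were selectively reported. The conclusion is warranted only if honest research could not have drawn the bump. \citet{Faridani} characterizes when this is so for independent articles. Selective reporting is then detectable exactly when the $t$-curve is not a normal location mixture, and one test, the projection test, finds every such curve.

Independence carries much of this argument. Empirical articles reuse the same surveys, country panels and asset returns, and sample overlap is known to inflate false positives in meta-analysis \citep{Bom}. Suppose that all true effects are zero, everyone is honest, and any two statistics have correlation $0.01$. The histogram converges to a normal curve with variance $0.99$, which no independent honest literature can produce. The projection test therefore rejects with probability tending to one. Clustering does not help when the pattern of dependence is unknown. This paper asks what the $t$-curve can reveal with no assumption at all on the correlations.

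One might expect the answer to be nothing. The meta-analyst sees a single draw of an $n$-dimensional normal vector with $n$ free means and $n(n-1)/2$ free correlations, and its histogram can have any shape. We show that a great deal remains detectable, and we locate the frontier.

The first result is an exact detection boundary (Theorem \ref{thm:boundary}). Let $q$ be the density of the selectively reported statistics, and allow honest statistics to have any standard deviations in $[1-\eps,1+\eps]$. We define a number $\varrho(q)\in[0,1]$ that measures the roughness of $q$. For $\eps>0$, selective reporting is detectable if $\varrho(q)>\eps$ and undetectable if $\varrho(q)<\eps$. A jump, a kink, or any singularity in the complex plane gives $\varrho(q)=1$. Reporting the largest of several statistics gives $\varrho(q)=0$, and is undetectable even with exactly correct standard errors. The negative half is a failure of identification that more data cannot repair.

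The second result concerns how much data detection takes (Theorem \ref{thm:agreement}). We propose the {\it agreement test}. It estimates the jump in the $t$-curve at the significance threshold at two different frequencies, and rejects when the two estimates are nonzero and agree very closely. Correlated noise can make either estimate large, but we prove that it can rarely make them agree. With correct standard errors the test has level $\alpha$ for every sample size, vector of means and correlation matrix. If the literature contains $n_*$ effectively independent clusters, it detects a share $n_*^{-1/2+o(1)}$ of threshold $p$-hackers without being told the clusters or their number. Allowing arbitrary correlation therefore costs nothing in the exponent.

Both results rest on one inequality for functions of a Gaussian vector whose constants do not depend on the dimension (Proposition \ref{prop:key}). Our aim is to find the limits of detection. The test's constants are explicit but far too conservative for present datasets.

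\subsection{Related Literature}

Tests based on the $t$-curve or $p$-curve include those of \citet{Gerber}, \citet{Simonsohn}, \citet{EKW}, \citet{Kudrin} and \citet{Faridani}. \citet{EKWpower} compare the power of many of them. To our knowledge all such tests obtain critical values from independence across results or across known clusters. We take the normal mixture model, the question of detectability, and the maximization and threshold examples from \citet{Faridani}. That paper proves pointwise asymptotic validity and consistency with independent articles of bounded size. Our null hypothesis is much larger, our level holds in finite samples, and our test has power against vanishing shares of $p$-hackers.

That correlation distorts a histogram of $z$-scores is familiar from multiple testing \citep{Efron,Azriel,Sun}. This literature describes the distortion through Hermite expansions, which we also use. Our question is which distortions no correlation matrix can produce with appreciable probability.

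Proposition \ref{prop:key} builds on the relative anticoncentration method of \citet{Kane}, who restricts a Gaussian polynomial to a random circle in order to compare it with its derivative. \citet{KelleyMeka} and \citet{OSTK} iterate such bounds. Applied to our statistics, bounds in terms of polynomial degree would lose a power of the frequency at each step. Our version admits a tiny additive error and loses only its logarithm, which is what yields the nearly parametric rate. Its first step is the classical proof of Kolmogorov's weak-type inequality for conjugate functions; a similar step for Gaussian polynomials appears in \citet{PTF}. Our lower bound uses Chebyshev extrapolation, in the spirit of superoscillating functions \citep{Berry}.

\section{Detectability}

Let $\varphi_{s^2}$ be the $N(0,s^2)$ density and $\varphi=\varphi_1$. Convolution with $\varphi_0$ is the identity. For a distribution of true effects $\Pi$, write $f_\Pi(t)=\int\varphi(t-h)\,d\Pi(h)$ for its honest $t$-curve. Write $\widehat g(\zeta)=\int e^{i\zeta t}g(t)\,dt$. For a random variable, $\|X\|_k=(\E|X|^k)^{1/k}$, and for a function on $\R$, $\|g\|_1=\int|g|$.

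\subsection{The Null Hypothesis under Unknown Dependence}

The meta-analyst observes $T=(T_1,\dots,T_n)$. Fix a {\it tolerance} $\eps\in[0,1)$ for errors in the standard errors. The null hypothesis of honest reporting is
\begin{equation}
\mathbf H_0^\eps:\qquad T\sim N(h,\Sigma),\qquad h\in\R^n,\qquad (1-\eps)^2\le\Sigma_{ii}\le(1+\eps)^2\ \text{ for all } i .
\end{equation}
The correlations are unrestricted and $\Sigma$ may be singular. A test is {\it valid} if it rejects with probability at most $\alpha$ for every such $(h,\Sigma)$. By conditioning, it then remains valid when $(h,\Sigma)$ is random. The case $\eps=0$, $\Sigma=I$, with $h_i$ drawn independently from $\Pi$, is the usual null of independent draws from $f_\Pi$.

Under the alternative, a share $\tau$ of results is selectively reported and has density $q$. In this section the alternative consists of independent draws from
\begin{equation}\label{eq:alt}
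f=(1-\tau)f_\Pi+\tau q .
\end{equation}
The density $q$ summarizes the $p$-hackers' strategy and their true effects. The effects $\Pi$ of the honest researchers are unknown. To find out what is possible in principle, we let the test depend on $q$ and $\tau$ for now. Sections \ref{sec:test} and \ref{sec:robust} remove this knowledge.

\begin{definition}
The density $q$ is {\bf detectable} at tolerance $\eps$ if, for every $\alpha\in(0,1)$ and $\tau\in(0,1]$, there are valid tests whose power against \eqref{eq:alt} tends to one uniformly in $\Pi$. It is {\bf undetectable} at tolerance $\eps$ if, for all $0<\alpha<\alpha'<1$, there is $\tau_0>0$ with the following property. For every $\tau\le\tau_0$ and every $n$, each valid test has power at most $\alpha'$ against \eqref{eq:alt} for some $\Pi$.
\end{definition}

The share $\tau_0$ does not shrink with $n$, so undetectability is a statement about fixed alternatives.

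\subsection{No Test Detects Everything}

A single test that is consistent against every curve other than the $f_\Pi$ no longer exists.

\begin{proposition}\label{prop:shift}
Let $f$ be any density and let $\pi(w)$ be the power of a valid test against independent draws from $f(\cdot-w)$. Then $\int\pi(w)\varphi(w)\,dw\le\alpha$.
\end{proposition}

To see this, draw $h_i$ independently from $f$ and let $T_i=h_i+W$ with one common $W\sim N(0,1)$. This literature is honest, and given $W=w$ it is a random sample from $f(\cdot-w)$.

So no shape is suspicious in itself. In this example, though, the shape lands at a random place. The remaining question is whether correlated noise can hold a given feature at a given place.

\subsection{The Detection Boundary}

For $\zeta>1$ define
\begin{equation}
M(\zeta)\equiv\frac{\zeta^2}{4\log\zeta},\qquad
\varrho_q(\zeta)\equiv|\widehat q(\zeta)|^{1/M(\zeta)},\qquad
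\varrho(q)\equiv\limsup_{\zeta\to\infty}\varrho_q(\zeta)\in[0,1].
\end{equation}

\begin{theorem}\label{thm:boundary}
Let $q$ be a density with finite moments of all orders.
\begin{enumerate}
\item Let $\eps\in(0,1)$. Then $q$ is detectable at tolerance $\eps$ if $\varrho(q)>\eps$, and undetectable if $\varrho(q)<\eps$.
\item Let $\eps=0$. Then $q$ is detectable if, for some $\gamma<1/2$, $\varrho_q(\zeta)\ge(\log\zeta)^{-\gamma}$ along a sequence $\zeta\to\infty$. It is undetectable if, for some $\gamma>1$, $\varrho_q(\zeta)\le(\log\zeta)^{-\gamma}$ for all large $\zeta$.
\end{enumerate}
The moment condition is not needed for detectability. Proof: Section \ref{proof:boundary}.
\end{theorem}

The negative half comes from an explicit honest literature with one common factor:
\begin{equation}\label{eq:factor}
T_i=H_i+a_iW+s_i\xi_i .
\end{equation}
Here $W,\xi_1,\xi_2,\dots$ are independent standard normals, and the triples $(H_i,a_i,s_i)$ are i.i.d.\ and independent of them.

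\begin{proposition}\label{prop:mimic}
Let $q$ and $\eps$ satisfy one of the undetectability conditions of Theorem \ref{thm:boundary}, and let $R>0$. There is $C_R\in(0,\infty)$ such that the following holds for every $\tau\le1/(1+C_R)$ and every distribution $\Pi_0$. There is a model \eqref{eq:factor} with $(1-\eps)^2\le a_i^2+s_i^2\le(1+\eps)^2$ in which, given $W=w\in[-R,R]$, the $T_i$ are i.i.d.\ with density exactly
\[
(1-\tau)f_{\Pi_w}+\tau q .
\]
Each $\Pi_w$ is a distribution within total variation distance $C_R\tau/(1-\tau)$ of $\Pi_0$, and $\Pp(a_i\ne0)\le(1+C_R)\tau$. Proof: Section \ref{proof:mimic}.
\end{proposition}

The construction explains the formula for $\varrho$. As $W$ moves, studies with loading $a$ slide along the axis at speed $a$. A signed combination of $2m$ copies of a wave of frequency $\zeta$, sliding at speeds in $\pm[1-\eps,1+\eps]$, can stand still up to an error of roughly $\zeta^{-2m}$. The weights needed have total size $\eps^{-m}$. The error can be charged to the unknown $\Pi$ once it is below $e^{-\zeta^2/2}$, which takes $m\approx M(\zeta)$. So the imitation uses a mass of about $|\widehat q(\zeta)|\eps^{-M(\zeta)}$ honest studies per $p$-hacker. The positive half of Theorem \ref{thm:boundary} shows that for $\eps>0$ no number of factors can move this boundary.

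\subsection{Maximization $p$-hacking (Undetectable at Every Tolerance)}

Suppose that $q$ has all moments and is the law of an independent sum with a $N(0,s^2)$ term, $s>0$. Then $\varrho_q(\zeta)\le\zeta^{-2s^2}$, so $q$ is undetectable even at $\eps=0$, however small $s$ is.

This covers a researcher who reports the largest of several equally and nonnegatively correlated statistics with the same true effect, since the average of the noise terms is normal and independent of their differences. For two independent tries at a null effect, $|\widehat q(\zeta)|$ is of order $e^{-\zeta^2/4}/\zeta$. Since $|\widehat f_\Pi(\zeta)|\le e^{-\zeta^2/2}$, the projection test detects this $p$-hacking for every $\tau>0$ and $\Pi$. For small $\tau$, that success rests entirely on the independence assumption.

\subsection{Publication on a Noisy Signal (Undetectable at Every Tolerance)}

Suppose that an editor applies any rule to the $t$-statistic plus independent $N(0,v)$ noise. Probit selection is the leading case. Given the true effect and the editor's signal, the $t$-statistic is normal with variance $v/(1+v)$. So the selected results have a normal component and the previous subsection applies.

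\subsection{Threshold $p$-hacking (Detectable at Every Tolerance)}

If $\varrho(q)<1$, then $\widehat q$ decays faster than every exponential, so $q$ agrees almost everywhere with an entire function. Every other density has $\varrho(q)=1$ and is detectable at every tolerance $\eps<1$. This includes trying again only after an insignificant result, and discarding insignificant results, both of which leave a jump. It also includes some perfectly smooth rules. Logistic selection among null results, for example, gives a density with complex poles.

\section{The Agreement Test}\label{sec:test}

We now construct a test that knows neither $q$ nor $\tau$. We first state the restriction that joint normality places on every statistic, and then turn it into a test.

\subsection{Preliminaries: A Restriction Shared by All Correlation Matrices}

Under $\mathbf H_0^\eps$ we can write $T_i=h_i+\langle a_i,W\rangle$, where $W$ is now a standard normal vector and $|a_i|=\sigma_i\in[1-\eps,1+\eps]$. Call a function $v(W)$ {\it regular} if it is smooth and it and all its derivatives have polynomial growth. The Ornstein--Uhlenbeck operator
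\[
\cN v\equiv W\cdot\nabla v-\Delta v
\]
preserves regularity and multiplies the degree-$k$ Hermite component of $v$ by $k$. The meta-analyst cannot compute $\cN v$, because it depends on $(h,\Sigma)$. But when a statistic $v$ is observed to be small, $\cN v,\cN^2v,\dots$ are probably small too.

\begin{proposition}\label{prop:key}
Let $p,d\ge1$ be integers, $\Lambda>0$ and $\beta\in(0,1)$. Let $v$ be real and regular, with $\|\cN^jv\|_2\le2\Lambda^j$ for $1\le j\le p+d$. Then with probability at least $1-\beta$,
\[
\max_{0\le j\le d}\frac{|\cN^jv|}{\Lambda^j}\le\Big(4p\,(400/\beta)^4\Big)^d\big(|v|+2^{1-p}\big).
\]
Proof: Section \ref{proof:key}.
\end{proposition}

On a wave of frequency $\omega$ in the data, $\cN$ acts approximately as multiplication by $\sigma_i^2\omega^2$, whatever the correlations. Let $X_\lambda$ denote a Poisson variable with mean $\lambda$.

\begin{lemma}\label{lem:wave}
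For every polynomial $Q$ and all real $\omega,\theta$,
\begin{equation}\label{eq:wave}
\|Q(\cN)\cos(\omega T_i+\theta)\|_2\le\|Q(X_{\sigma_i^2\omega^2})\|_2 .
\end{equation}
Moreover, for $k\ge2$,
\begin{equation}\label{eq:poisson}
\|X_\lambda-\lambda\|_k\le\sqrt2\,\max\{k,\sqrt{k\lambda}\}.
\end{equation}
Proof: Section \ref{proof:wave}.
\end{lemma}

By the triangle inequality, \eqref{eq:wave} extends to averages over studies and frequencies. A polynomial in $\cN$ can therefore recover one of two statistics with different frequencies from their difference. By Proposition \ref{prop:key}, the difference is then unlikely to be much smaller than the statistics themselves. This is our testable restriction.

\subsection{The Test and Its Power}

Choose a location $c$ and an integer order $r\ge0$. The default is $c=1.96$ and $r=0$, which targets a jump. The order $r=1$ targets a kink. For each integer $m\ge 500/\alpha$ let $b=m^{25m}$ and $\zeta=b^{r+3}$, and define
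\begin{equation}
\psi_m(y)\equiv e^{-y^2/(2b^2)}\cos\Big(y-\frac{(r+1)\pi}{2}\Big),\qquad
S_{l,m}\equiv\frac1n\sum_{i=1}^n\psi_m\big(l\zeta(T_i-c)\big),\quad l=1,2 .
\end{equation}
For $r=0$, each $l\zeta S_{l,m}$ is a caliper estimate of the jump at $c$ with oscillating weights. The {\it agreement test} rejects if, for some integer $m\ge500/\alpha$,
\begin{equation}\label{eq:test}
|S_{2,m}|>m^{24m}\,\big|S_{2,m}-2^{-r-1}S_{1,m}\big|+m^{-m^2}.
\end{equation}
The rule depends only on the empirical distribution. It uses no standard error and not even the sample size. Unless some $T_i$ equals $c$, only finitely many $m$ need checking, because $|S_{2,m}|\le\exp(-2b^4\min_i(T_i-c)^2)$.

For power we need the $p$-hackers' curve to have a break at $c$. Given $B\ge1$, let $\mathcal Q_r(c,B)$ be the set of densities $q$ such that
\begin{equation}\label{eq:break}
\big|q(c+x)-P(x)-Jx^r\mathbf 1\{x>0\}\big|\le B|x|^{r+1}\qquad\text{for }0<|x|\le1/B,
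\end{equation}
for some $J$ with $1/B\le|J|\le B$ and some polynomial $P$ of degree at most $r$ with coefficients bounded by $B$. Nothing is assumed away from $c$. We also allow dependence under the alternative.

\begin{assumption}\label{assum:alt}
Conditionally on some common shocks, both of the following hold:
\begin{itemize}
\item The sample splits into independent clusters of sizes $n_1,n_2,\dots$. Dependence within a cluster is arbitrary. Let $n_*\equiv n^2/\sum_gn_g^2$.
\item The average of the densities of $T_1,\dots,T_n$ is $(1-\tau)f_0+\tau q$, where $q\in\mathcal Q_r(c,B)$ and $f_0$ is a mixture of normal densities with standard deviations at least $1/B$. Both $f_0$ and $q$ may depend on the shocks.
\end{itemize}
\end{assumption}

With clusters of equal size, $n_*$ is their number. Independent sampling from \eqref{eq:alt} has $n_*=n$.

\begin{theorem}\label{thm:agreement}
The agreement test has both of the following properties.
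\begin{enumerate}
\item {\bf Validity:} For every $n$, every $h\in\R^n$ and every correlation matrix $\Sigma$, it rejects with probability at most $\alpha$ when $T\sim N(h,\Sigma)$.
\item {\bf Power:} There is a constant $C_r$ such that, for each fixed $B$ and $\alpha$, its power tends to one as $n_*\to\infty$, uniformly over all literatures that satisfy Assumption \ref{assum:alt} with
\[
\tau\ge n_*^{-1/2}\exp\Big(C_r\sqrt{\log n_*\,\log\log n_*}\Big).
\]
\end{enumerate}
Proof: Section \ref{proof:agreement}.
\end{theorem}

\begin{remark}\normalfont
The exponent $1/2$ is optimal even under known independence. If $q/f_\Pi$ is bounded, the $\chi^2$ divergence of \eqref{eq:alt} from $f_\Pi$ is $O(\tau^2)$, so no test has asymptotic power above its size when $\tau=o(n^{-1/2})$. Taking clusters of identical statistics gives the same bound with $n_*$ in place of $n$.
\end{remark}

\begin{remark}\normalfont
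If $T$ satisfies $\mathbf H_0^\eps$, so does the stacked vector $(T,-T)$. So the test can be run on the symmetrized sample when only $|T_i|$ is reported. With $c=0$ and $r=1$ it then targets the kink left by reporting the smaller of two two-sided $p$-values.
\end{remark}

\section{Other Sources of Spurious Rejections}\label{sec:robust}

\subsection{Incorrect Standard Errors}

Theorem \ref{thm:agreement} takes $\eps=0$. A variant tolerates large and unknown errors in the standard errors, and still needs to know only the threshold.

\begin{proposition}\label{prop:se}
Fix $\eps\in[0,1)$ and $c\in\R$. There is a sequence of tests whose rejection probability tends to zero uniformly over $\mathbf H_0^\eps$, and tends to one under independent sampling from every density in $\bigcup_B\mathcal Q_0(c,B)$. Proof: Section \ref{proof:se}.
\end{proposition}

\subsection{Dependence That Is Not Normal}

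Joint normality is the usual large-sample approximation for estimators computed from overlapping data. Normality of each statistic separately would not be enough.

\begin{proposition}\label{prop:copula}
Let $f$ be a density with $f\le\kappa f_\Pi$ for some $\kappa>1$. Suppose that a test rejects with probability at most $\alpha$ whenever every $T_i$ has marginal density $f_\Pi$. Then its power against independent draws from $f$ is at most $\kappa\alpha$.
\end{proposition}

To see this, draw the whole sample from $f$ with probability $1/\kappa$, and otherwise draw it from $(\kappa f_\Pi-f)/(\kappa-1)$. Every marginal is $f_\Pi$. If each researcher reports one of two statistics with density $f_\Pi$, then $\kappa=2$ works, and a 5\% test never has power above 10\%.

\section{Conclusion}

Evidence of selective reporting comes in two kinds. Very smooth distortions of the $t$-curve, such as those left by a minority who report their largest estimate, can be drawn by honest studies that share a shock. They are evidence only for a reader who trusts independence. A break at a threshold fixed in advance is evidence under every correlation matrix, and asymptotically it can be found at nearly the parametric rate.

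Theorem \ref{thm:boundary} leaves open the case $\varrho(q)=\eps>0$ and, at $\eps=0$, the range between $(\log\zeta)^{-1}$ and $(\log\zeta)^{-1/2}$. We have not determined the best subpolynomial factor in Theorem \ref{thm:agreement} or the best rate when $\eps>0$. A calibration that is useful at current sample sizes is the main task that remains.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:key}}\label{proof:key}

{\bf Step 1: Trigonometric polynomials.} Let $F$ be a real trigonometric polynomial of degree $k\le\Omega$ and let $\theta$ be uniform on $[0,2\pi]$. We claim that for $\lambda>0$,
\begin{equation}\label{eq:trig}
\Pp\big(|F'(\theta)|>\lambda|F(\theta)|\big)\le2\Omega/\lambda .
\end{equation}
This is trivial for constant $F$. Otherwise factor $e^{ik\theta}F(\theta)$ as a polynomial in $e^{i\theta}$ with roots $z_1,\dots,z_{2k}$. Let $w_j=\bar z_j$ if $|z_j|\le1$ and $w_j=1/z_j$ otherwise. Then $|F(\theta)|$ is a constant times $\prod_j|1-w_je^{i\theta}|$. Differentiating the logarithm gives, almost everywhere,
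\[
\frac{F'(\theta)}{F(\theta)}=\operatorname{Im}\Psi(e^{i\theta}),\qquad \Psi(z)\equiv\frac12\sum_{j=1}^{2k}\frac{1+w_jz}{1-w_jz}.
\]
In the unit disc $\operatorname{Re}\Psi\ge0$, and $\Psi(0)=k$. So $\Psi/(\Psi+\lambda)$ is bounded and holomorphic. Its real part is nonnegative, and is at least $1/2$ where $|\Psi|\ge\lambda$. Its mean on the circle is $k/(k+\lambda)$. This proves \eqref{eq:trig}. Applying \eqref{eq:trig} to $F$ and $F'$ gives, for $s>0$,
\begin{equation}\label{eq:trig2}
\Pp\big(|F''(\theta)|>s^2\Omega^2|F(\theta)|\big)\le4/s .
\end{equation}

\noindent{\bf Step 2: Restriction to a random circle.} Set $\Omega^2=4p\Lambda$ and $\nu=2^{1-p}$. In this step and the next we use only $\|\cN^pv\|_2\le2\Lambda^p$. Let $W'$ be an independent copy of $W$, take $\theta$ independent of both, and set
\[
W_\theta=W\cos\theta+W'\sin\theta,\qquad W'_\theta=-W\sin\theta+W'\cos\theta,\qquad V(\theta)=v(W_\theta).
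\]
For each $\theta$, the pair $(W_\theta,W'_\theta)$ has the law of $(W,W')$.

Write $V(\theta)=\sum_\ell c_\ell e^{i\ell\theta}$ and let $v_{[k]}$ be the Hermite components of $v$. By Mehler's formula, $\E[V(\theta)V(\theta')]=\sum_k\|v_{[k]}\|_2^2\cos^k(\theta-\theta')$ for fixed $\theta,\theta'$. The function $\cos^k$ is the characteristic function of a sum $L_k$ of $k$ independent random signs. Hence
\[
\E|c_\ell|^2=\sum_k\|v_{[k]}\|_2^2\,\Pp(L_k=\ell).
\]
Split $V=F+\Gamma$, where $F$ collects the terms with $|\ell|\le\Omega$. Since $\E L_k^{4p}\le(4p-1)!!\,k^{2p}\le(2pk)^{2p}$,
\[
\E\,\Gamma''(\theta)^2=\sum_{|\ell|>\Omega}\ell^4\,\E|c_\ell|^2\le\Omega^{4-4p}(2p)^{2p}\|\cN^pv\|_2^2\le\Omega^4\nu^2 .
\]
Likewise $\E\,\Gamma(\theta)^2\le\nu^2$. Let $s\ge1$. By Chebyshev's inequality, $|\Gamma|+|\Gamma''|/\Omega^2\le2\sqrt s\,\nu$ with probability at least $1-1/s$. Combine this with \eqref{eq:trig2}, applied given $(W,W')$. With probability at least $1-5/s$,
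\begin{equation}\label{eq:circle}
|V''(\theta)|\le s^2\Omega^2\big(|V|+|\Gamma|\big)+|\Gamma''|\le2s^3\Omega^2\big(|V(\theta)|+\nu\big).
\end{equation}

\noindent{\bf Step 3: From the circle to $\cN$.} By the chain rule,
\[
V''(\theta)=\Xi-(\cN v)(W_\theta),\qquad \Xi\equiv\big\langle W'_\theta,\nabla^2v(W_\theta)W'_\theta\big\rangle-\Delta v(W_\theta).
\]
Given $W_\theta$, the variable $\Xi$ has the law of $\sum_j\mu_j(\xi_j^2-1)$ with independent standard normals $\xi_j$. Work conditionally. Then $\E\Xi=0$, $\E\Xi^2=2\sum\mu_j^2$ and $\E\Xi^4=12(\sum\mu_j^2)^2+48\sum\mu_j^4\le15(\E\Xi^2)^2$. By H\"older's inequality $\E|\Xi|\ge\|\Xi\|_2/\sqrt{15}$. Also $\frac12\E|\Xi|=\E\Xi_+\le\|\Xi\|_2\Pp(\Xi>0)^{1/2}$, and likewise for $-\Xi$. So each of the events $\Xi\ge0$ and $\Xi\le0$ has conditional probability at least $1/60$. Therefore $|V''(\theta)|\ge|(\cN v)(W_\theta)|$ with conditional probability at least $1/60$.

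With \eqref{eq:circle}, this shows that
\[
Y(v)\equiv1+\frac{|\cN v|}{4p\Lambda(|v|+\nu)}
\qquad\text{satisfies}\qquad \Pp\big(Y(v)>3s^3\big)\le300/s .
\]
The bound is trivial for $s<1$, so it holds for all $s>0$. Thus $\Pp(Y(v)^{1/4}>y)\le433\,y^{-4/3}$, and integrating gives $\E\,Y(v)^{1/4}\le4\cdot433^{3/4}\le400$.

\medskip
\noindent{\bf Step 4: Iteration.} Let $v_j=\Lambda^{-j}\cN^jv$. For $j<d$ we have $\|\cN^pv_j\|_2\le2\Lambda^p$, so Step 3 applies to $Y_j=Y(v_j)$. By the definition of $Y_j$,
\[
|v_{j+1}|+\nu\le4pY_j\,(|v_j|+\nu).
\]
Since $Y_j\ge1$, we get $\max_{j\le d}|v_j|\le(4p)^d(|v|+\nu)\prod_{j<d}Y_j$. By H\"older's inequality $\E\prod_{j<d}Y_j^{1/(4d)}\le400$. By Markov's inequality $\prod_{j<d}Y_j\le(400/\beta)^{4d}$ with probability at least $1-\beta$. \qed

\subsection{Proof of Lemma \ref{lem:wave}}\label{proof:wave}

Let $Z=(T_i-h_i)/\sigma_i$ and $x=\sigma_i\omega$. Then $e^{ixZ}=e^{-x^2/2}\sum_k(ix)^kHe_k(Z)/k!$. The $k$th term is a Hermite component of degree $k$ in $W$, with squared norm $e^{-x^2}x^{2k}/k!$. Multiplying by a phase and taking real parts gives \eqref{eq:wave}.

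For $0<t\le1$ we have $\E e^{\pm t(X_\lambda-\lambda)}\le e^{\lambda t^2}$. Also $|x|^k\le(k/(et))^ke^{t|x|}$. Take $t=\min\{1,\sqrt{k/\lambda}\}$, so that $\lambda t^2\le k$. Then $\E|X_\lambda-\lambda|^k\le2(k/t)^k$, which gives \eqref{eq:poisson}. \qed

\subsection{Proof of Proposition \ref{prop:mimic}}\label{proof:mimic}

We use three facts about an integrable function $g$ whose Fourier transform is supported in $[-k,k]$. First, Bernstein's inequality states that $\|g^{(l)}\|_1\le k^l\|g\|_1$. Second, it follows that $D_sg\equiv\sum_{l\ge0}(-s^2/2)^lg^{(2l)}/l!$ satisfies
\begin{equation}\label{eq:deconv}
(D_sg)*\varphi_{s^2}=g,\qquad\|D_sg\|_1\le e^{s^2k^2/2}\|g\|_1 .
\end{equation}
Third, the local maximum $[g]_L(t)\equiv\sup_{|y|\le L}|g(t-y)|$ is at most $|g(t)|+\int_{-L}^L|g'(t-y)|\,dy$, so
\begin{equation}\label{eq:locmax}
\|[g]_L\|_1\le(1+2Lk)\|g\|_1 .
\end{equation}

\noindent{\bf Step 1: Splitting $q$ by frequency.} Let $\vartheta$ be a real even Schwartz function with $\widehat\vartheta$ supported in $[-1,1]$ and $\sum_{j\in\mathbb Z}\widehat\vartheta(\zeta-j)=1$. Let $\vartheta_0=\vartheta$, let $\vartheta_j(t)=2\cos(jt)\vartheta(t)$ for $j\ge1$, and set $q_j=q*\vartheta_j$. Then $q_j$ is real and $\widehat q_j$ is supported in $[-j-1,j+1]$.

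Let $u_j=\sup_{|\zeta-j|\le1}|\widehat q(\zeta)|$. Fourier inversion gives $\sup|q_j|\le Cu_j$. Also $|q_j|\le2q*|\vartheta|$, which has moments of all orders. So $\|q_j\|_1\le2CLu_j+C_kL^{-k}$ for all $L>0$ and $k\ge1$. Optimizing over $L$ gives $\|q_j\|_1=O(u_j^{x})$ for every $x<1$. Since $M(\zeta)/M(j)\to1$ uniformly for $|\zeta-j|\le1$, the hypothesis gives, for all large $j$,
\begin{equation}\label{eq:qj}
\|q_j\|_1\le
\begin{cases}
\eps_1^{M(j)}\ \text{ for some }\eps_1<\eps,&\text{if }\eps>0,\\
(\log j)^{-\gamma_1M(j)}\ \text{ for some }\gamma_1>1,&\text{if }\eps=0 .
\end{cases}
\end{equation}
In particular $\sum_jq_j$ converges in $L^1$. Comparing Fourier transforms shows that the sum is $q$.

\medskip
\noindent{\bf Step 2: Loadings and weights.} For $j\ge10$ let $m_j=\lceil(1+(\log j)^{-1/2})M(j)\rceil$ and $\delta_j=1/\log j$. For $j<10$ let $m_j=2$ and $\delta_j=1/2$. Set $(a_-,a_+)=(1-\eps,1+\eps)$ if $\eps>0$, and $(a_-,a_+)=(1-\delta_j,1)$ if $\eps=0$. Let $\mu_j=(a_++a_-)/(a_+-a_-)$. It equals $1/\eps$ in the first case and is at most $2/\delta_j$ in the second.

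Rescale the Chebyshev polynomial of degree $m_j-1$ to the interval $[a_-^2,a_+^2]$, and let $x_1,\dots,x_{m_j}$ be the points of the interval where it equals $\pm1$. Let $\ell_1,\dots,\ell_{m_j}$ be the values at zero of the Lagrange basis polynomials for these points. They alternate in sign, as the Chebyshev values do. So $\sum_l|\ell_l|$ is the absolute value of the Chebyshev polynomial at zero, namely $\frac12(\mu_j^{m_j-1}+\mu_j^{1-m_j})$.

Let $A_j=\{\pm\sqrt{x_l}\}$ and give $a=\pm\sqrt{x_l}$ the weight $\lambda_{j,a}=\ell_l/2$. Then
\begin{equation}\label{eq:weights}
\sum_{a\in A_j}\lambda_{j,a}=1,\qquad\sum_{a\in A_j}|\lambda_{j,a}|\le\mu_j^{m_j}.
\end{equation}
These weights recover the value at zero of every polynomial of degree less than $2m_j$. Since $A_j\subset[-2,2]$, the Lagrange remainder formula gives, for smooth real $g$ and $|w|\le R$,
\begin{equation}\label{eq:lagrange}
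\Big|g(t)-\sum_{a\in A_j}\lambda_{j,a}\,g(t-aw)\Big|\le\frac{(2R)^{2m_j}}{(2m_j)!}\,[g^{(2m_j)}]_{2R}(t).
\end{equation}
Pair each loading $a\in A_j$ with $s=0$ if $\eps>0$, and with $s=\sqrt{1-a^2}\le\sqrt{2\delta_j}$ if $\eps=0$. In both cases $a^2+s^2$ is an allowed variance.

\medskip
\noindent{\bf Step 3: Two integrable envelopes.} Define $g_{j,a}=\lambda_{j,a}D_sq_j$ and $U_{j,a}=2[g_{j,a}]_1$. A centered normal variable with variance at most one lies in $[-1,1]$ with probability above $1/2$. Hence
\begin{equation}\label{eq:dominate}
U_{j,a}*\varphi_{1-s^2}\ge|g_{j,a}| .
\end{equation}
By \eqref{eq:deconv}, \eqref{eq:locmax} and \eqref{eq:weights}, the sum $\sum_a\|U_{j,a}\|_1$ is at most $2(2j+3)\|q_j\|_1$ times a factor. The factor is $\eps^{-m_j}$ if $\eps>0$, and $(2/\delta_j)^{m_j}e^{\delta_j(j+1)^2}=(\log j)^{(1+o(1))M(j)}$ if $\eps=0$. Since $m_j/M(j)\to1$, \eqref{eq:qj} gives $\sum_{j,a}\|U_{j,a}\|_1<\infty$.

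Next define, for $|w|\le R$,
\[
e_w\equiv\sum_j\Big(D_1q_j-\sum_{a\in A_j}\lambda_{j,a}(D_1q_j)(\cdot-aw)\Big),\qquad
U_*\equiv\sum_j\frac{(2R)^{2m_j}}{(2m_j)!}\big[(D_1q_j)^{(2m_j)}\big]_{2R}.
\]
The $j$th term of $U_*$ has integral at most
\[
\big(1+4R(j+1)\big)\,\frac{(2R(j+1))^{2m_j}}{(2m_j)!}\,e^{(j+1)^2/2}\,\|q_j\|_1 .
\]
Because $k!\ge(k/e)^k$, the logarithm of the fraction is at most
\[
-2m_j\big(\log j-O(\log\log j)\big)\le-\frac{j^2}{2}\Big(1+\frac1{2\sqrt{\log j}}\Big)
\]
for large $j$. So $U_*$ is integrable. By \eqref{eq:lagrange}, the series for $e_w$ converges in $L^1$ and $|e_w|\le U_*$. Convolving it with $\varphi$ gives
\begin{equation}\label{eq:identity}
\sum_{j,a}\lambda_{j,a}\,q_j(\cdot-aw)=q-e_w*\varphi .
\end{equation}

\noindent{\bf Step 4: The honest literature.} Let $C_R=\|U_*\|_1+\sum_{j,a}\|U_{j,a}\|_1$. Let the law of $(H_i,a_i,s_i)$ be the sum of the following measures.
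\begin{itemize}
\item For each $j$ and $a\in A_j$, with its paired $s$, the effect has sub-density $\tau(U_{j,a}*\varphi_{1-s^2}+g_{j,a})$.
\item At $(a,s)=(0,1)$, the effect has measure $\tau U_*(h)\,dh+(1-\tau-\tau C_R)\Pi_0$.
\end{itemize}
These are nonnegative by \eqref{eq:dominate} and $\tau\le1/(1+C_R)$. Their total mass is one because $\sum_{j,a}\int g_{j,a}=\sum_j\int q_j=1$. The first group has mass at most $\tau(1+C_R)$.

Given $W=w$, the $T_i$ are i.i.d.\ with density
\[
\tau\sum_{j,a}\big(U_{j,a}*\varphi+\lambda_{j,a}q_j\big)(\cdot-aw)+\tau U_**\varphi+(1-\tau-\tau C_R)f_{\Pi_0}.
\]
For $|w|\le R$, by \eqref{eq:identity}, this equals $\tau q+(1-\tau)f_{\Pi_w}$, where
\[
(1-\tau)\Pi_w\equiv\tau\Big(\sum_{j,a}U_{j,a}(h-aw)+U_*(h)-e_w(h)\Big)dh+(1-\tau-\tau C_R)\Pi_0 .
\]
This measure is nonnegative because $|e_w|\le U_*$, and it has mass $1-\tau$ because $\int e_w=0$. Its last term gives the total variation bound. \qed

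\subsection{Proof of Theorem \ref{thm:boundary}}\label{proof:boundary}

{\bf Undetectability.} Choose $R$ with $\Pp(|W|\le R)>\alpha/\alpha'$ and let $\tau_0=1/(1+C_R)$. Given its triples, the model of Proposition \ref{prop:mimic} satisfies $\mathbf H_0^\eps$. If $\pi(w)$ is the power of a valid test against $(1-\tau)f_{\Pi_w}+\tau q$, then $\int_{-R}^R\pi(w)\varphi(w)\,dw\le\alpha$. So $\pi(w)\le\alpha'$ for some $w$.

\medskip
\noindent{\bf Detectability, Step 1: The test.} If $\eps>0$, fix $\eps<\eps_1<\eps_2<\varrho(q)$, and call $\zeta$ good if $\varrho_q(\zeta)\ge\eps_2$. If $\eps=0$, call $\zeta$ good if $\varrho_q(\zeta)\ge(\log\zeta)^{-\gamma}$. For large $n$ choose good frequencies $\zeta=\zeta_n\to\infty$ with $K\equiv\zeta^2\le\frac12\log n$. Write $M=M(\zeta)=K/(2\log K)$ and
\[
u=\frac1n\sum_i\cos\big(\zeta T_i-\arg\widehat q(\zeta)\big),\qquad z=\tau|\widehat q(\zeta)|,\qquad v=u-z .
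\]
Reject if $|v|\le2e^{-K/2}$. Under \eqref{eq:alt}, $|\E u-z|\le|\widehat f_\Pi(\zeta)|\le e^{-K/2}$ and $\operatorname{Var}u\le1/n$. So the power is at least $1-e^K/n\ge1-n^{-1/2}$ for every $\Pi$.

It remains to show that the size tends to zero, since we may decline to reject at the finitely many $n$ where it exceeds $\alpha$. All bounds below are uniform over $\mathbf H_0^\eps$. Let $m=\lfloor(1-(\log\zeta)^{-1/2})M\rfloor$. By \eqref{eq:poisson},
\begin{equation}\label{eq:raw}
\|X_\lambda\|_k\le10K\qquad\text{whenever }\lambda\le4K\text{ and }2\le k\le4K .
\end{equation}

\noindent{\bf Step 2: A polynomial that removes $u$.} We find a polynomial $Q$ of degree $m$ with $Q(0)=1$, whose coefficients have absolute sum at most $C^m$, and such that
\begin{equation}\label{eq:kill}
\|Q(\cN/K)u\|_2=o(z).
\end{equation}

If $\eps=0$, take $Q(x)=(1-x)^m$. By Lemma \ref{lem:wave}, $\|Q(\cN/K)u\|_2\le(4m/K)^{m/2}\le(\log\zeta)^{-m/2}$. Since $z\ge\tau(\log\zeta)^{-\gamma M}$, $\gamma<1/2$ and $m/M\to1$, \eqref{eq:kill} holds.

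If $\eps>0$, let $Q$ be the Chebyshev polynomial of degree $m$ for the interval $I=[(1-\eps_1)^2,(1+\eps_1)^2]$, divided by its value at zero. That value has modulus $\frac12(\eps_1^{-m}+\eps_1^m)$, so $|Q|\le2\eps_1^m$ on $I$. Also $Q(x)=\prod_l(1-x/x_l)$ with all $x_l\in I$. This gives the coefficient bound, and $|Q(x)|\le(1+Cx)^m$ for $x\ge0$. Let $X=X_{\sigma_i^2K}$. Since $\sigma_i^2$ is bounded away from the complement of $I$, the Chernoff bound gives $\Pp(X/K\notin I)\le2e^{-c_1K}$ with $c_1>0$. By \eqref{eq:raw}, $\E\,Q(X/K)^4\le e^{O(m)}$. By Cauchy--Schwarz and $m=o(K)$,
\[
\|Q(X/K)\|_2\le2\eps_1^m+e^{O(m)-c_1K/4}\le3\eps_1^m
\]
for large $n$. Since $z\ge\tau\eps_2^M$, Lemma \ref{lem:wave} gives \eqref{eq:kill}.

\medskip
\noindent{\bf Step 3: Size.} Fix $\beta\in(0,1)$. By Lemma \ref{lem:wave} and \eqref{eq:raw}, Proposition \ref{prop:key} applies to $v$ with $\Lambda=10K$, $p=\lceil K\rceil$ and $d=m$. Note that $2^{1-p}\le2e^{-K/2}$. So, outside an event of probability $\beta$, rejection implies
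\[
|Q(\cN/K)v|\le(C_\beta K)^m\,4e^{-K/2}\le\exp\big(-2M\sqrt{\log\zeta}+O(M)\big).
\]
This is $o(z)$, because $z\ge\exp(-M\log\log\zeta)$ for large $n$. But $\cN$ annihilates constants and $Q(0)=1$, so
\[
z=Q(\cN/K)u-Q(\cN/K)v .
\]
Outside the exceptional event, rejection therefore forces $|Q(\cN/K)u|\ge z/2$ for large $n$. By \eqref{eq:kill} this has probability $o(1)$. The size is at most $\beta+o(1)$, and $\beta$ was arbitrary. \qed

\subsection{Proof of Theorem \ref{thm:agreement}}\label{proof:agreement}

Drop the subscript $m$ and let $D=S_2-2^{-r-1}S_1$. With $\xi\sim N(0,1)$,
\begin{equation}\label{eq:mixture}
\psi(y)=\E\cos\big((1+\xi/b)y-(r+1)\pi/2\big).
\end{equation}
So $S_l$ is an average of waves with frequency $\omega_l=l\zeta(1+\xi/b)$.

\medskip
\noindent{\bf Validity.} Fix $m\ge500$. Let $X_{(l)}$ be Poisson with mean $\omega_l^2$ given $\xi$. By Lemma \ref{lem:wave}, the triangle inequality and Jensen's inequality, $\|Q(\cN)S_l\|_2\le\|Q(X_{(l)})\|_2$ for every polynomial $Q$.

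Let $2\le k\le b^2$. We have $\|\xi\|_k\le\sqrt k$, $\|\xi^2\|_k\le2k$, $\|\omega_l\|_k\le2l\zeta$ and $\zeta\ge b$. So \eqref{eq:poisson} gives
\begin{equation}\label{eq:shell}
\Big\|\frac{X_{(l)}}{l^2\zeta^2}-1\Big\|_k\le\frac{\sqrt2\,(k+2l\zeta\sqrt k)}{l^2\zeta^2}+\frac{2\sqrt k}{b}+\frac{2k}{b^2}\le\frac{9\sqrt k}{b}.
\end{equation}

We separate the two frequencies with
\[
Q(x)=\sum_{j=m}^{2m}\binom{2m}{j}y^j(1-y)^{2m-j},\qquad y=\frac{x-1}{3}.
\]
The binomial theorem gives
\[
|Q(x)|\le\big(4|y|(1+|y|)\big)^m,\qquad|1-Q(x)|\le\big(4|1-y|(1+|1-y|)\big)^m .
\]
By \eqref{eq:shell}, both $\|y\|_{4m}$ at $x=X_{(1)}/\zeta^2$ and $\|1-y\|_{4m}$ at $x=X_{(2)}/\zeta^2$ are at most $24\sqrt m/b\le1$. By Cauchy--Schwarz,
\begin{align*}
\|Q(\cN/\zeta^2)D-S_2\|_2&\le\|(1-Q)(\cN/\zeta^2)S_2\|_2+\|Q(\cN/\zeta^2)S_1\|_2\\
&\le2\big(192\sqrt m/b\big)^m\le m^{-2m^2}.
\end{align*}
So by Chebyshev's inequality, with probability at least $1-m^{-2}$,
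\begin{equation}\label{eq:v1}
|S_2|\le|Q(\cN/\zeta^2)D|+\tfrac12m^{-m^2}.
\end{equation}

Now apply Proposition \ref{prop:key} to $D$ with $\Lambda=8\zeta^2$, $p=m^3$, $d=2m$ and $\beta=400/m^2$. Its hypothesis follows from \eqref{eq:shell}, because $9\sqrt{2(p+d)}\le b$. As polynomials in $x/8$, the factors $y$ and $1-y$ have absolute coefficient sums $3$ and $4$, so that of $Q$ is at most $7^{2m}$. Hence, with probability at least $1-400/m^2$,
\begin{equation}\label{eq:v2}
|Q(\cN/\zeta^2)D|\le(28m^{11})^{2m}\big(|D|+2^{1-m^3}\big)\le m^{24m}|D|+\tfrac12m^{-m^2}.
\end{equation}
By \eqref{eq:v1} and \eqref{eq:v2}, the event \eqref{eq:test} has probability at most $401/m^2$. The sum over $m\ge500/\alpha$ is at most $401\alpha/499<\alpha$.

\medskip
\noindent{\bf Power.} Condition on the common shocks. Let $m$ be the least integer with $m^{m^2}\ge n_*$. Then $m\to\infty$, so $m\ge500/\alpha$ eventually, and $m\log m=O(\sqrt{\log n_*\log\log n_*})$. Thus $C_r$ can be chosen so that the condition on $\tau$ implies
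\begin{equation}\label{eq:signal}
m\,n_*^{-1/2}\le\tau\zeta^{-r-1}/b .
\end{equation}
From here on, constants in $O(\cdot)$ depend only on $r$ and $B$.

We first compute the response to $q$. Rotate the contour to the ray $\arg y=\pi/4$, on which $|e^{-y^2/(2b^2)}-1|\le|y|^2/(2b^2)$. This gives
\[
\int_0^\infty y^re^{iy}e^{-y^2/(2b^2)}dy=r!\,i^{r+1}+O(b^{-2}),\qquad\text{so}\qquad\int_0^\infty y^r\psi(y)\,dy=r!+O(b^{-2}).
\]
For $j\le r$, Gaussian integration gives $\int_\R y^j\psi(y)\,dy=O(b^{2j+1}e^{-b^2/2})$. So the polynomial $P$ in \eqref{eq:break} contributes less than any power of $1/b$ to $\int\psi(l\zeta x)q(c+x)\,dx$. The remainder in \eqref{eq:break} contributes $O((b/\zeta)^{r+2})=O(\zeta^{-r-1}/b)$. On $|x|>1/B$ we have $|\psi(l\zeta x)|\le e^{-b^4x^2/2}$, so this region is negligible both for $q$ and for its expansion. Altogether,
\begin{equation}\label{eq:response}
\int\psi(l\zeta x)\,q(c+x)\,dx=(l\zeta)^{-r-1}\big(r!\,J+O(1/b)\big).
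\end{equation}

By \eqref{eq:mixture}, the response to $f_0$ is at most $\E e^{-\omega_l^2/(2B^2)}\le e^{-b^2/8}+e^{-\zeta^2/(8B^2)}$ in absolute value. This is at most $m^{-m^2}\le1/n_*$ for large $m$. Since $|\psi|\le1$, each $S_l$ has conditional variance at most $1/n_*$. So with probability at least $1-2/m^2$, both are within $m\,n_*^{-1/2}$ of their conditional means. On this event \eqref{eq:signal} and \eqref{eq:response} give
\[
S_l=\tau(l\zeta)^{-r-1}\big(r!\,J+O(1/b)\big),\qquad D=O(\tau\zeta^{-r-1}/b).
\]
Then $m^{24m}|D|=O(m^{-m})|S_2|$, and $m^{-m^2}=O(1/b)|S_2|$ by \eqref{eq:signal}. So \eqref{eq:test} holds for large $n_*$. \qed

\subsection{Proof of Proposition \ref{prop:se}}\label{proof:se}

Let $\chi$ be a smooth probability density supported in $[1,2]$, and let $g(y)=\int\omega\sin(\omega y)\chi(\omega)\,d\omega$. Then $g$ is an odd Schwartz function with $\int_0^\infty g=1$. Let $L=5/(1-\eps)$, $g_L(y)=Lg(Ly)$ and $\delta=n^{-1/3}$. Define
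\[
A=\frac1{n\delta}\sum_ig\Big(\frac{T_i-c}{\delta}\Big),\qquad A'=\frac1{n\delta}\sum_ig_L\Big(\frac{T_i-c}{\delta}\Big).
\]
Reject if $|A|>t_n$ and $|A-A'|\le\sqrt\delta$, where $t_n\to0$ is chosen below. Under a density in $\mathcal Q_0(c,B)$, both statistics have mean $J+O(\delta)$ and variance $O(1/(n\delta))=O(\delta^2)$. So the power tends to one.

For the size, fix $t>0$, $\eta>0$ and $\beta\in(0,1)$. For $\sigma\in[1-\eps,1+\eps]$, the number $\sigma^2\omega^2$ lies in $[0,16]$ on the support of $\widehat g$, and in $[25,16L^2]$ on the support of $\widehat g_L$. By the Weierstrass theorem, a polynomial $Q$ can be made arbitrarily close in $C^1$ to one on the first interval and to zero on the second. The $L^1$ norm of a function is bounded by a constant times the sum of the $L^2$ norms of its Fourier transform and of that transform's derivative. So we can fix $Q$, of some degree $d\ge1$, with
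\[
\big\|Q(-\sigma^2\partial^2)(g-g_L)-g\big\|_1\le\eta\qquad\text{for all }\sigma\in[1-\eps,1+\eps].
\]

Let $Z_i=T_i-h_i$. On functions of $y=(T_i-c)/\delta$ we have $\delta^2\cN=-\sigma_i^2\partial^2+\delta Z_i\partial$. Hence $Q(\delta^2\cN)-Q(-\sigma_i^2\partial^2)$ is $\delta$ times a finite sum of operators $Z_i^j\partial^k$ with bounded coefficients. The density of $Z_i$ times any fixed power of $|Z_i|$ is bounded, uniformly over $\mathbf H_0^\eps$. Therefore
\begin{equation}\label{eq:L1}
\E\big|Q(\delta^2\cN)(A-A')-A\big|\le C\eta+C_Q\delta,
\end{equation}
where $C$ depends only on $\eps$.

The statistic $v=\delta(A-A')/(1+L)$ is a combination of waves with total weight at most $2$ and frequencies at most $2L/\delta$. By Lemma \ref{lem:wave}, Proposition \ref{prop:key} applies for large $n$ with $p=\lceil3\log_2(1/\delta)\rceil$ and $\Lambda=40L^2/\delta^2$. Outside an event of probability $\beta$, the condition $|A-A'|\le\sqrt\delta$ then implies
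\[
|Q(\delta^2\cN)(A-A')|=O\big(\sqrt\delta\,\log^d(1/\delta)\big)=o(1).
\]
By \eqref{eq:L1} and Markov's inequality, $\Pp(|A|>t,\ |A-A'|\le\sqrt\delta)\le\beta+2C\eta/t+o(1)$, uniformly over $\mathbf H_0^\eps$. Since $\beta$ and $\eta$ were arbitrary, this probability tends to zero uniformly for each fixed $t$. It therefore also does so along some sequence $t_n\to0$. \qed

\end{document}
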